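\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Breaking and restoration of the ground-state symmetry of quantum droplets in dual-core and multi-core traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the state of lowest energy, at fixed norm $N$, of two one-dimensional Gross-Pitaevskii equations with quadratic attraction, cubic repulsion and linear coupling $\kappa$. They describe quantum droplets in a dual-core trap. We prove that, for every $\kappa$ below a critical value $\kappa_{\max}$, the ground state is asymmetric on exactly one interval of norms, $N_-<N<N_+$. Above $\kappa_{\max}$, there is no asymmetric droplet at any norm. The critical value is expressed through an explicit Jacobi matrix. The main step is a nonlinear comparison argument, which confines all asymmetric droplets to the chemical potentials at which the symmetric one is unstable or marginal. For weak coupling, the symmetry is restored by a first-order transition at $N_+=8/(81\kappa)+4/9+o(1)$, far beyond the reverse bifurcation, whose norm grows only logarithmically. For an arbitrary network of weakly coupled cores, the restoration threshold is set by the sparsest cut of the network.
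\end{abstract}

\maketitle

\section{Introduction}

Quantum fluctuations can bind an ultradilute Bose gas into a liquid. The resulting quantum droplets (QDs), predicted for binary mixtures by Petrov \cite{Petrov}, have been observed in dipolar gases \cite{Schmitt} and in potassium mixtures \cite{Cabrera}. In one dimension, the Lee-Huang-Yang correction adds a quadratic attractive term to the Gross-Pitaevskii equation, where it competes with the cubic mean-field repulsion \cite{PA}. Small QDs are then bell-shaped, and large ones have a flat top \cite{AM}.

A soliton shared by two identical cores may undergo spontaneous symmetry breaking (SSB) \cite{Wright}. With competing nonlinearities, the symmetry returns at larger norms, as was found numerically for optical couplers \cite{Albuch,Gubeskys}. Liu \textit{et al.} \cite{Liu} found the same scenario for QDs in a dual-core trap. Their computations show a bifurcation loop, which disappears when the coupling exceeds $\kappa_{\max}\approx0.0592$, and they gave estimates for its characteristic norms at weak coupling. Later numerical and variational studies added gain and loss \cite{Zhou}, arrays of cores \cite{Zhang}, and Josephson dynamics in two dimensions \cite{Otajonov}.

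Following branches and testing their stability cannot exclude asymmetric solutions detached from those branches. Nor does it show which of several coexisting states is the ground state (GS). To our knowledge, both questions have remained open for this model. Here we exclude detached solutions outside the instability window, and prove that the GS breaks and recovers its symmetry exactly once, for every $\kappa<\kappa_{\max}$. We also locate the restoring transition at weak coupling, for two cores and for any network.

Several ingredients have precedents. The linear SSB problem is equivalent to that of the unstable mode of a sphaleron in a quartic field theory, for which Anco obtained a Heun-function solution and a continued fraction \cite{Anco}. We use a Jacobi-matrix variant of this reduction, together with Kingman's log-convexity argument \cite{Kingman}. That linear instability may be the only source of SSB was proved, for a different problem and by a different method, by Dolbeault, Esteban and Loss \cite{DEL}. The leading-order energy balance behind the number $8/(81\kappa)$ is due to Ref.~\cite{Liu}. Graph cuts are known to arise as limits of double-well energies \cite{vGB}.

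Section II sets up the model. The results for two cores are stated and proved in Sec.~III. Networks are treated in Sec.~IV, and Sec.~V concludes.

\section{The model}

In scaled units, the wave functions in the two cores obey \cite{Liu}
\begin{equation}
i\partial_t\Psi_{1,2}=-\tfrac12\partial_{xx}\Psi_{1,2}+|\Psi_{1,2}|^2\Psi_{1,2}-|\Psi_{1,2}|\Psi_{1,2}-\kappa\Psi_{2,1},\qquad\kappa>0 .
\end{equation}
The norm is $N=N_1+N_2$, with $N_j=\|\Psi_j\|^2=\int|\Psi_j|^2dx$. Instead of the Hamiltonian $H$, we use $F=H+(\kappa+2/9)N$:
\begin{equation}
F=\sum_j\int\left[\tfrac12|\partial_x\Psi_j|^2+U(|\Psi_j|)\right]dx+\kappa\|\Psi_1-\Psi_2\|^2,\qquad U(u)=\tfrac12u^2\left(u-\tfrac23\right)^2. \label{F}
\end{equation}
A GS is a minimizer of $F$ in $H^1$ at fixed $N$. It is symmetric if $\Psi_1=\Psi_2$, and asymmetric otherwise.

Substitute $(\Psi_1,\Psi_2)=(u,v)e^{-i\mu t}$ with $u,v\ge0$, and define
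\[
a=-(\mu+\kappa),\qquad G(s)=s^2\left(2a-\tfrac43s+s^2\right).
\]
A prime will denote $d/dx$, and a subscript $s$ will denote $d/ds$. The stationary equations and their first integral are
\begin{gather}
u''=\tfrac12G_s(u)+2\kappa(u-v),\qquad v''=\tfrac12G_s(v)-2\kappa(u-v),\label{stat}\\
u'^2+v'^2=G(u)+G(v)+2\kappa(u-v)^2.\label{first}
\end{gather}
By a QD we mean a solution of Eq.~(\ref{stat}) with $a>0$ whose components are positive, even, nondecreasing on $x<0$, and vanish at infinity.

For $\varepsilon\equiv9a/2<1$, the positive zeros of $G$ are $s_\pm=\frac23(1\pm\sqrt{1-\varepsilon})$. The symmetric QD is \cite{PA,AM}
\begin{equation}
u=v=S(x)=\frac{3a}{1+\sqrt{1-\varepsilon}\cosh(\sqrt{2a}\,x)},\qquad S(0)=s_- .
\end{equation}
With $\varepsilon=\tanh^2z$, its norm and energy are
\begin{equation}
N=\tfrac83(z-\tanh z),\qquad F_{\rm sym}=\tfrac{16}{81}\tanh^3z,\qquad dF_{\rm sym}/dN=\tfrac29-a. \label{sym}
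\end{equation}
In particular, $N$ increases with $a$ from $0$ to $\infty$.

Let $T$ be the gradient term in Eq.~(\ref{F}). The dilation $\Psi(x)\to\Psi(x/\lambda)$ multiplies the norm by $\lambda$ and turns $F$ into
\begin{equation}
F_\lambda=T/\lambda+\lambda(F-T)=F+(\lambda-1)(F-2T)+T(\lambda-1)^2/\lambda. \label{dil}
\end{equation}
Hence the minimum energy $F_{\min}(N)$ is continuous. For a QD, integration of Eq.~(\ref{first}) gives
\begin{equation}
F-2T=\left(\tfrac29-a\right)N. \label{vir}
\end{equation}

A GS exists for every $N$. Indeed, $E=F-2N/9$ has a negative infimum, by Eq.~(\ref{sym}). Replacing the components by the symmetric-decreasing rearrangements of their moduli preserves $N_j$ and raises no term of $F$ \cite{LL}. A rearranged minimizing sequence is bounded in $H^1$, hence compact in $L^3\cap L^4$. Its weak limit has $E\le\inf E<0$ and norm at most $N$. If the norm were smaller, a dilation with $\lambda>1$ would restore it and lower $E$, which is impossible.

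Rearranging a GS cannot change any term of $F$, in particular $\|\Psi_1-\Psi_2\|$. The rearranged GS is a QD, since $aN=2T-E>0$. We may therefore assume that GSs are QDs. The same argument shows that the minimum energy of a single core with norm $m$ is $F_1(m)=F_{\rm sym}(2m)/2$.

Finally, let $-4K(a)$ be the lowest eigenvalue of
\begin{equation}
L=-d^2/dx^2+\tfrac12G_{ss}(S(x)).
\end{equation}
It is the only negative one, since $LS'=0$ and $S'$ has one node. The second variation of the energy for real antisymmetric perturbations is $L+4\kappa$. Thus the SSB points of Ref.~\cite{Liu} are given by $\kappa=K(a)$, and we call $\kappa<K(a)$ the instability window.

\section{Symmetric and asymmetric quantum droplets}

\subsection{Main results}

For $1<\beta<3/2$, let $\rho(\beta)$ be the norm of the symmetric semi-infinite tridiagonal matrix $J$ with zero diagonal and entries $J_{j-1,j}=\sqrt{g_j}$, where
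\begin{equation}
g_j=\frac{j(2\beta+j)(\beta+j-3)}{(\beta+j+1)(2\beta+2j-5)(2\beta+2j-3)}>0,\qquad j\ge1 .
\end{equation}
We show below that the graph of $K(a)$ has the parametric form
\begin{equation}
a=\frac{2}{9\rho(\beta)^2},\qquad K=\frac{\beta^2-1}{9\rho(\beta)^2}, \label{K}
\end{equation}
and that $K$ rises from zero to a single maximum, $\kappa_{\max}$, and falls back to zero. For $\kappa<\kappa_{\max}$, the equation $K(a)=\kappa$ thus has two roots, $a_{\rm D}<a_{\rm R}$. They are the direct and reverse bifurcation points, and we denote their norms (\ref{sym}) by $N_{\rm D}<N_{\rm R}$.

\begin{theorem}
For $\kappa>\kappa_{\max}$, every GS is symmetric. For each $0<\kappa<\kappa_{\max}$, there are norms
\[
\kappa^{3/2}<N_-\le N_{\rm D}<N_{\rm R}\le N_+<\infty
\]
such that every GS is asymmetric for $N_-<N<N_+$, and every GS is symmetric for $N<N_-$ and for $N>N_+$.
\end{theorem}

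\begin{theorem}
As $\kappa\to0$,
\begin{equation}
N_+=\frac{8}{81\kappa}+\frac49+o(1),\qquad\text{whereas}\qquad N_{\rm R}=\frac43\ln\frac1\kappa+O(1).
\end{equation}
The transition at $N_+$ is discontinuous: the asymmetry $|N_1-N_2|/N$ of the GS drops from $1-o(\kappa)$ to zero.
\end{theorem}

Both theorems rest on the following fact, which applies to QDs of any energy, stable or not.

\begin{theorem}
An asymmetric QD can exist only if $a<2/9$ and $\kappa\le K(a)$. In particular, there is none for $\kappa>\kappa_{\max}$.
\end{theorem}

\subsection{The symmetry-breaking mode}

Write the lowest eigenfunction of $L$ as $w(S(x))$. Then $w(s)$ must satisfy
\begin{equation}
Gw_{ss}+\tfrac12G_sw_s=Vw,\qquad V(s)\equiv\tfrac12G_{ss}+4K=2a\beta^2-4s+6s^2,\qquad\beta^2=1+2K/a. \label{w}
\end{equation}

\begin{lemma}
Equation (\ref{K}) holds, $a(\beta)$ is a decreasing bijection of $(1,3/2)$ onto $(0,2/9)$, and $\ln K$ is strictly concave in $\beta$. The mode is $w=s^\beta[1-r(s)]$, where $r$ is a power series with $r(0)=0$ and all other coefficients positive. It converges for $s<s_+$, and on $(0,s_+)$
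\begin{equation}
r_{ss}\le\frac{r_s}{2(s_+-s)},\qquad w_{sss}<0. \label{r}
\end{equation}
If $s_-\ge1/3$, then $\beta<1.31$.
\end{lemma}

\textit{Proof.} Fix $\beta=1+\tau$. We have $g_j\to1/4$, so the essential spectrum of $J$ is $[-1,1]$. For $j\ge2$, we have $j(2\beta+j)<(\beta+j)^2-1$, which gives
\[
g_j<\frac{(\beta+j-2)^2-1}{4(\beta+j-2)^2-1}<\frac14 .
\]
The upper $3\times3$ block of $J$ yields $\rho^2\ge g_1+g_2$. This sum exceeds $1$, because
\[
g_2\ge\frac{2\tau}{(1+2\tau)(3+2\tau)}>\frac{2\tau(1-5\tau-2\tau^2)}{(3+\tau)(1-4\tau^2)}=1-g_1 .
\]
Hence $\rho>1$ is an eigenvalue, with a positive eigenvector $(e_j)_{j\ge0}\in\ell^2$. Put $\varepsilon=\rho^{-2}$, $a=2\varepsilon/9$, and $t_{j+1}=\sqrt{g_j}\,e_{j-1}/(\rho e_j)$. The eigenvalue equation becomes
\begin{equation}
t_2=\varepsilon g_1,\qquad t_j=1-\varepsilon g_j/t_{j+1}\quad(j\ge2). \label{cf}
\end{equation}
It follows that $t_{j+1}\le\varepsilon/[4(1-t_j)]$. The fixed points of this increasing map are $t_*=3s_+/4$ and $1-t_*$. If some $t_j$ were below $t_*$, then $\limsup t_j\le1-t_*<\sqrt\varepsilon/2$, and $e_j/e_{j-1}=\sqrt{\varepsilon g_j}/t_{j+1}$ would eventually exceed $1$. Therefore all $t_j\ge3s_+/4$.

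A series $w=s^\beta\sum_{j\ge0}c_js^j$, with $c_0=1$ and $c_{-1}=0$, solves Eq.~(\ref{w}) if
\[
2aj(2\beta+j)c_j=(\beta+j+1)\left[\tfrac23(2\beta+2j-5)c_{j-1}-(\beta+j-4)c_{j-2}\right].
\]
By Eq.~(\ref{cf}), this recurrence is satisfied by
\[
\frac{c_j}{c_{j-1}}=\frac{3(\beta+j-3)}{2(2\beta+2j-3)t_{j+1}} .
\]
Thus $c_j<0$ for $j\ge1$, and $s_+j|c_j|\le(j-3/2)|c_{j-1}|$ for $j\ge2$. This proves the convergence and, coefficient by coefficient, $2(s_+-s)r_{ss}\le r_s$. Each term of $w$ has a negative third derivative, because $1<\beta<2$.

The function $w(S(x))$ is a smooth decaying eigenfunction of $L$ with a negative eigenvalue. It is therefore the lowest one, and $w>0$ on $(0,s_-]$. This proves Eq.~(\ref{K}) and shows that the continuous map $\beta\mapsto a$ is injective. At $\beta=1$ we have $g_1=1$ and $g_2=0$, so $\rho=1$. As $\beta\to3/2$, $\rho\to\infty$. Hence the map is a decreasing bijection, and $K\to0$ at both ends.

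Next, $K^{-1/2}$ is the maximum of $6\sum_j[g_j/(\beta^2-1)]^{1/2}e_{j-1}e_j$ over nonnegative unit vectors $e$. Each $g_j/(\beta^2-1)$ is strictly log-convex. Indeed, up to a constant, it is a product of three reciprocals of positive linear functions and two log-convex ratios. The ratios are $(\beta+j/2)/(\beta+1)$ and $(\beta+j-3)/(\beta-1)$ for $j\ge2$, and $(2\beta+1)/(2\beta-1)$ and $(2-\beta)/(3-2\beta)$ for $j=1$. H\"older's inequality, applied to the maximizer at an intermediate value of $\beta$, shows that $K^{-1/2}$ is strictly log-convex.

Lastly, $g_1+g_2>1.225+0.113>4/3$ at $\beta=1.31$. So $\varepsilon<3/4$, that is, $s_-<1/3$, for $\beta\ge1.31$. $\square$

As an illustration, $\beta=4/3$ gives $g_{1},\dots,g_4=33/25$, $84/715$, $9/44$, $1680/7429$. The continued fraction (\ref{cf}) then yields $\varepsilon\approx0.684$ and $K\approx0.0591$, close to the maximum reported in Ref.~\cite{Liu}.

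\subsection{Two inequalities for the mode}

Define
\[
\phi=s-\tfrac13,\qquad\omega=w_s/w,\qquad b=G\omega^2-V,\qquad P=\sqrt G\,\omega,\qquad y=b/\sqrt G,
\]
the last two for $s<s_-$, with $P(s_-)=0$. Equation (\ref{w}) implies
\begin{equation}
(bw^2)_s=-12\phi w^2,\qquad P_s=-y. \label{b}
\end{equation}
Thus, as long as $w>0$, the function $b$ is positive for $s\le1/3$ and changes sign at most once. Let $s_c\in(s_-,s_+)$ be the local minimum point of $G$.

\begin{lemma}
There is $s_1\in[0,s_-]$ such that $0<y\le2$ on $(0,s_1)$, and one of the following holds.

(A) $s_1<s_-$, $y>2$ on $(s_1,s_-)$, and $b,\omega>0$ on $(0,s_-)$.

(B) $s_1>1/3$, $b(s_1)=0$, and $w>0$, $w_s\le0$, $w_{ss}<0$, $b\le0$ on $[s_1,s_c]$.
\end{lemma}

\textit{Proof.} We have $\sqrt G=s\sqrt{(s_--s)(s_+-s)}$, where the second factor is concave with slope below $-1$. Hence $(\sqrt G)_{ss}<-2$. For $Z=w^2(b-2\sqrt G)$, Eq.~(\ref{b}) gives
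\[
(Z_s/w^2)_s=4(y-2)-2\left[(\sqrt G)_{ss}+2\right].
\]
So $Z_s/w^2$ increases wherever $Z>0$. Since $Z(0)=0$, the set where $Z>0$ in $(0,s_-)$ is either an interval $(s_1,s_-)$ or empty.

In the first case, $b>0$ on $(0,s_-)$. Then $P$ decreases to zero, so $\omega>0$. This is (A).

In the second case, $b(s_-)\le0$, and we let $s_1$ be the zero of $b$. If $s_1<s_-$, then $P$ increases to zero on $(s_1,s_-)$, so $w_s(s_1)<0$. If $s_1=s_-$, then $V(s_-)=0$, and Eq.~(\ref{w}) gives $w_s(s_1)=0$. As $w_s$ is strictly concave and vanishes at $0$, we get $w_s\le0$ and $w_{ss}<0$ on $[s_1,s_+)$. At $s_c$ we have $G<0$, $G_s=0$ and $V>0$, so Eq.~(\ref{w}) yields $w(s_c)>0$. This gives (B). $\square$

\begin{lemma}
In case (A), for all positive $s\in[s_1,s_-]$,
\[
2-6\phi\omega>0,\qquad\Theta\equiv2-6\phi\omega+bw_{ss}/w>0 .
\]
\end{lemma}

\textit{Proof.} Introduce
\[
\gamma=s\omega\in[0,\beta),\qquad n=-\frac{s^2w_{ss}}{w},\qquad\ell=\frac{2}{3s}-1,\qquad f=6\phi\omega=3\gamma(1-\ell),\qquad\hat b=\frac{b}{s^2},
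\]
so that $\Theta=2-f-n\hat b$. By Lemma 1, $\gamma=\beta-sr_s/(1-r)$ is decreasing, and
\begin{equation}
n\le\beta(\beta+1-2\gamma)+(\beta-\gamma)\theta,\qquad\theta=\frac{s}{2(s_+-s)}. \label{n}
\end{equation}
Eliminating $V$ from $b$ by Eq.~(\ref{w}), and using $G_s/2=G/s-\ell s^3$, we get
\begin{equation}
\hat b=\gamma\ell+(G/s^4)\left[n-\gamma(1-\gamma)\right]. \label{bhat}
\end{equation}

\textit{Step 1: two sufficient conditions.} Fix $s$. Since $\gamma$ decreases, $\zeta(\xi)=[w(\xi)/w(s)](s/\xi)^{\gamma(s)}$ increases to $1$ on $(0,s]$. By Eq.~(\ref{b}),
\[
0\le b=\int_0^s(4-12\xi)(\xi/s)^{2\gamma}\zeta(\xi)^2d\xi\le\zeta\left(\min\{s,\tfrac13\}\right)^2\int_0^s(4-12\xi)(\xi/s)^{2\gamma}d\xi .
\]
Therefore $0\le\hat b\le6(\ell-\ell_0)/(2\gamma+1)$, where $\ell_0=\gamma/(\gamma+1)$. In particular, $\ell\ge\ell_0$ and $f\le3\gamma/(\gamma+1)<2$. This proves the first claim, and the second one when $n\le0$. For $n>0$,
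\[
\Theta\ge\frac{2-\gamma}{\gamma+1}+3(\ell-\ell_0)\left(\gamma-\frac{2n}{2\gamma+1}\right).
\]
The right side is affine in $\ell$. Consequently, $\Theta>0$ under either of the conditions
\begin{equation}
\text{(i) }\ n\le\gamma\left(\gamma+\tfrac12\right),\qquad\text{(ii) }\ \ell\le1\ \text{ and }\ n<\tfrac13(\gamma+1)(2\gamma+1). \label{suff}
\end{equation}

\textit{Step 2: the range $s\ge1/3$.} Here $\ell\le1$ and $\beta<1.31$. The inequality $V(s_-)=-b(s_-)\le0$, with $2a=s_-s_+$ and $s_-+s_+=4/3$, gives $s_+\ge4/(6-\beta^2)>4/5$. Hence $s<8/15$, and
\[
\theta\le1,\qquad\theta\ell=\frac{2/3-s}{2(s_+-s)}\le\frac{1}{6s_+-2}\le\frac{6-\beta^2}{2(6+\beta^2)} .
\]
If $\gamma\ge4/5$, Eq.~(\ref{n}) gives $n\le\beta^2+0.4\beta-0.8<1.45$. The bound in (ii) is at least $1.56$, so $\Theta>0$.

If $\gamma<4/5$, we use three estimates:
\begin{gather*}
\beta\gamma(\beta+1-2\gamma)\le\frac{\beta(\beta+1)^2}{8}<0.88,\qquad
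\gamma(\beta-\gamma)\theta\ell\le\frac{\beta^2(6-\beta^2)}{8(6+\beta^2)}<0.12,\\
\frac{f^2}{4}\le\frac{9\gamma^2(1-\ell)}{4(\gamma+1)}\le0.8(1-\ell).
\end{gather*}
The first two bounds increase with $\beta$ on $[1,1.31]$, and the third uses $\ell\ge\ell_0$. Together with Eq.~(\ref{n}), they give
\begin{equation}
\gamma\ell n+f^2/4<0.92+0.08\ell\le1. \label{key}
\end{equation}
At $s=s_-$ we have $\hat b=\gamma\ell$, so $\Theta>(1-f/2)^2\ge0$. Suppose that $\Theta$ vanishes at some other point of the range, so that $n\hat b=2-f>0$. As $y\ge2$, we have $G/s^4\le\hat b^2/4$, and Eq.~(\ref{bhat}) yields $n\hat b\le\gamma\ell n+(n\hat b)^2/4$. This means $1-f^2/4\le\gamma\ell n$, contrary to Eq.~(\ref{key}). By continuity, $\Theta>0$ in the whole range.

\textit{Step 3: the endpoint, when $s_-<1/3$.} Differentiating Eq.~(\ref{w}) gives $Gw_{sss}+\frac32G_sw_{ss}=4Kw_s+12\phi w$. At $s=s_-$, this reads $(2-3s)n=4K\omega+12\phi$. Since $\phi<0$ and $4K<\frac52a=\frac54s(\frac43-s)$, we get $n\le5\gamma/4$. If $\gamma\ge3/4$, condition (i) applies. Otherwise $n<1$, and, as $\ell>1$,
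\[
\Theta=2-3\gamma+\gamma\ell(3-n)\ge2-\gamma n>0 .
\]

\textit{Step 4: the range $s<\min\{1/3,s_-\}$.} At a zero of $\Theta$, condition (i) fails, so $n>\gamma^2$. At such a point, $b_s=-2b\omega-12\phi$ and Eq.~(\ref{r}) give
\[
(w\Theta)_s=6\phi w(3n-2\gamma^2)/s^2+bw_{sss}<0 .
\]
Thus $\Theta$ can cross zero only downward. It is positive at the right end of the range, by Steps 2 and 3, so it has no zero there. $\square$

\subsection{Confinement of asymmetric droplets to the instability window}

We now prove Theorem 3. Consider an asymmetric QD on $x\le0$, and put $s=(u+v)/2$ and $d=(u-v)/2$.

The function $d$ solves a linear equation $d''=Q(x)d$ with $Q(-\infty)=2a+4\kappa>0$. So it has no zeros near $-\infty$, and we may take $d>0$ there. Equation (\ref{stat}) gives
\[
u'^2-v'^2=G(u)-G(v)+4\kappa\int_{-\infty}^x(u-v)(u'+v')\,dx .
\]
At a first zero of $d$, we would have $0\le u'<v'$, while the right side is nonnegative. Hence $d>0$ on $x\le0$. Equation (\ref{first}) at $x=0$ now shows that $G$ takes negative values, so $a<2/9$.

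Suppose that $k\equiv4[\kappa-K(a)]>0$. Define
\[
\sigma=s'\ge0,\qquad p=d'/d,\qquad h=p^2-V-k-d^2,
\]
where all functions of $s$ are evaluated at $s(x)$. Equations (\ref{stat}) and (\ref{first}) become
\begin{equation}
\sigma'=\tfrac12G_s+6\phi d^2,\qquad p'=d^2-h,\qquad\sigma^2=G-d^2h,\qquad(d^2h)'=-12\phi\sigma d^2. \label{sys}
\end{equation}
Evenness requires $\sigma(0)=p(0)=0$. We show that this is impossible, by comparing $p$ first with $P$ and then with $\sigma\omega$.

\textit{The peak lies above $s_1$.} If $s(0)\le s_1$, then $G=d^2h\ge0$ at $x=0$. There, $b\ge-V=k+h+d^2>2\sqrt G$, which contradicts Lemma 2. So $s(0)>s_1$.

\textit{First comparison: $p>P$ while $s<s_1$.} As $x\to-\infty$, we have $p\to\sqrt{V(0)+k}$ and $P\to\sqrt{V(0)}$, so the inequality holds initially. At a first contact point, put $B=b-k$. Then $h=B-d^2$, and
\[
(p-P)'=y\sigma-(B-2d^2).
\]
This is positive if $B<2d^2$. Otherwise, $\hat y=B/\sqrt G$ satisfies $0<\hat y<y\le2$, and
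\[
\hat y^2\sigma^2-(B-2d^2)^2=(4-\hat y^2)\,d^2(B-d^2)>0 .
\]
Again $(p-P)'>0$, so no contact occurs. If $s_1>0$, we conclude that $p\ge P$ at the first point $x_1<0$ where $s=s_1$. If $s_1=0$, we choose $x_1$ so negative that $p>P$ there.

\textit{Second comparison.} Introduce the Wronskian
\[
W=wd'-d\sigma w_s=wd\,(p-\sigma\omega),\qquad W(0)=0 .
\]
Equations (\ref{w}) and (\ref{sys}) give
\begin{equation}
W'=wd\left[k+d^2\left(2-6\phi\omega+hw_{ss}/w\right)\right], \label{W}
\end{equation}
and, at any zero of $W$,
\begin{equation}
h(1+d^2\omega^2)=b-k-d^2. \label{h}
\end{equation}

In case (B), we have $W(x_1)\ge0$. This is clear if $p\ge0$, because $\omega\le0$. If $p<0$, then $p^2\le P^2=V$, so $h<0$, $\sigma>\sqrt G$, and $\sigma\omega\le P\le p$. Furthermore, $\sigma'(0)\le0$ and $s(0)>1/3$ force $G_s(s(0))<0$, so $s(0)<s_c$. Lemma 2(B) thus applies on all of $[x_1,0]$. At any zero of $W$ there, Eq.~(\ref{h}) gives $h<0$, and Eq.~(\ref{W}) gives $W'>0$. Hence $W(0)>0$, a contradiction.

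In case (A), note first that $p>0$ implies $h>0$. Indeed, the last equation in (\ref{sys}) shows that $h>0$ while $s\le1/3$, and that $h$ stays nonpositive once it becomes so. From that point on $p'>0$, and a positive $p$ could not reach $p(0)=0$.

At $x_1$ we have $p\ge P>0$. Therefore $h>0$, $\sigma<\sqrt G$, and $W>0$ there. Let $x_2\in(x_1,0]$ be the first point at which $h$ or $W$ vanishes. Before it, $G=\sigma^2+d^2h>0$, so $s(x_2)\le s_-$ and $\omega\ge0$. If $W(x_2)>0$, then $p>0$ and $h=0$ at $x_2$, which was just excluded. So $W(x_2)=0$, $W'(x_2)\le0$, and $0\le h<b$ by Eq.~(\ref{h}). The expression $2-6\phi\omega+hw_{ss}/w$ then lies between the two positive quantities of Lemma 3. Equation (\ref{W}) gives $W'(x_2)>0$, a contradiction. Theorem 3 is proved. $\square$

\subsection{The ground state at arbitrary coupling}

The first statement of Theorem 1 follows from Theorem 3. Let $\kappa<\kappa_{\max}$. By Theorem 3 and Lemma 1, every asymmetric GS has
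\begin{equation}
a_{\rm D}\le a\le a_{\rm R}. \label{window}
\end{equation}

The norms of such GSs are bounded on both sides. Equations (\ref{sym}) and (\ref{vir}) give
\begin{equation}
\left(\tfrac29-a_{\rm R}\right)N<\tfrac{16}{81}. \label{upper}
\end{equation}
For the lower bound, let $m=\max\{u(0),v(0)\}$. Multiplying Eq.~(\ref{stat}) by $(u,v)$ and integrating yields $T+aN\le mN$. Also, $m^4\le2TN$. Hence $a^3\le m^3\le2N^2$. Since $\kappa\le K<5a/8$, this gives $N>1.4\,\kappa^{3/2}$.

Consider the continuous function $D(N)=F_{\rm sym}(N)-F_{\min}(N)\ge0$. It is positive exactly when no GS is symmetric. It is positive on $(N_{\rm D},N_{\rm R})$, because the perturbation $d=\tau w(S)$, with $s$ rescaled to keep the norm, changes $F$ by $4\tau^2(\kappa-K)\|w(S)\|^2+o(\tau^2)<0$.

Suppose that there is an asymmetric GS with norm $N$ and parameter $a$. Let $\bar a$ be the parameter of the symmetric QD with the same norm. Using dilations of the GS as trial states, we obtain from Eqs.~(\ref{sym})--(\ref{vir})
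\begin{equation}
D(\lambda N)\ge D(N)+(\lambda-1)N(a-\bar a)-O\left((\lambda-1)^2\right). \label{D}
\end{equation}
If $N<N_{\rm D}$, then $\bar a<a_{\rm D}\le a$, so $D$ exceeds $D(N)$ immediately to the right of $N$. Take any $N'\in(N,N_{\rm D}]$. The maximum of $D$ on $[N,N']$ is positive, so the GS at the maximum point is asymmetric. By Eq.~(\ref{D}) again, this point must be $N'$. Hence $D>0$ on all of $(N,N_{\rm D}]$.

If $N>N_{\rm R}$, then $\bar a>a_{\rm R}\ge a$, and the same argument with $\lambda<1$ gives $D>0$ on $[N_{\rm R},N)$. It follows that the set $\{D>0\}$ is a single interval $(N_-,N_+)$, and that no asymmetric GS exists outside its closure. Theorem 1 is proved. $\square$

\subsection{The limit of weak coupling}

We turn to Theorem 2. At the direct bifurcation, $\beta\to3/2$ and $\kappa\simeq5a_{\rm D}/8$, which reproduces the law $N_{\rm D}\simeq192(\kappa/5)^{3/2}$ of Ref.~\cite{Liu}. So $N_-$ is of order $\kappa^{3/2}$.

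At the reverse bifurcation, $\tau=\beta-1\to0$. Equation (\ref{cf}) gives
\[
1/\varepsilon=g_1+g_2/t_3=1+\tfrac23\tau\left(1/t_3-1\right)+O(\tau^2),\qquad\tfrac12\le t_3\le1-\varepsilon g_3,
\]
with $g_3\to1/5$. Hence $1-\varepsilon$, $\tau$ and $\kappa$ are of the same order. Equation (\ref{sym}) now yields the stated formula for $N_{\rm R}$, which replaces the rough estimate $N_{\rm R}\sim\kappa^{-1/2}$ of Ref.~\cite{Liu}. Equation (\ref{upper}) shows that $\kappa N_+$ is bounded.

We need the following properties of $F_1(m)$, all of which follow from Eq.~(\ref{sym}). It is increasing, and $F_1\simeq2m/9$ as $m\to0$. As $m\to\infty$, both $8/81-F_1$ and $d^2F_1/dm^2$ are exponentially small.

For a lower bound on $N_+$, let $u$ be the single-core QD with norm $N/(1+\alpha^2)$, and let $v=\alpha u$, with $\alpha=9\kappa/2$. Since $U(v)\le2v^2/9$, this trial state has, for bounded $\kappa N$,
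\[
F\le\tfrac8{81}+\kappa N-\tfrac92\kappa^2N+O(\kappa^2).
\]
This is below $F_{\rm sym}$ at $N=8/(81\kappa)+4/9-c$, for any fixed $c>0$ and small $\kappa$. Thus $N_+\ge8/(81\kappa)+4/9-o(1)$.

For the upper bound, take any sequence of asymmetric GSs with $\kappa\to0$, $N_+-\kappa<N<N_+$, and $N_2\le N_1$. Passing to a subsequence, let $\kappa N\to\nu$, where $8/81\le\nu<\infty$. The triangle inequality gives
\begin{equation}
\tfrac{16}{81}>F_{\rm sym}\ge F\ge F_1(N_1)+F_1(N_2)+\kappa\left(\sqrt{N_1}-\sqrt{N_2}\right)^2. \label{low}
\end{equation}
Suppose that $N_2\to\infty$ along a subsequence. Then the last term tends to zero, so $N_2/N\to1/2$. Expanding $F_1$ about $N/2$, we find, for some $c>0$,
\begin{equation}
0\ge F-F_{\rm sym}\ge\left[\frac{\kappa}{2N}-O(e^{-cN})\right](N_1-N_2)^2. \label{exact}
\end{equation}
Hence $N_1=N_2$. But then $F\ge F_{\rm sym}+\kappa\|u-v\|^2$, which forces $u=v$, a contradiction.

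So $N_2$ is bounded, and Eq.~(\ref{low}) gives $\limsup F_1(N_2)+\nu\le8/81$. This requires $\nu=8/81$ and $N_2\to0$. Using Eq.~(\ref{low}) once more, and completing the square in $\sqrt{N_2}$,
\[
\tfrac{16}{81}\ge\tfrac8{81}+\kappa N+\left[\tfrac29-o(1)\right]N_2-2\kappa\sqrt{NN_2}-o(\kappa)\ge\tfrac8{81}+\kappa N-\tfrac92\kappa^2N-o(\kappa).
\]
Therefore $N\le8/(81\kappa)+4/9+o(1)$. Just below $N_+$, the asymmetry is $1-2N_2/N=1-o(\kappa)$. Theorem 2 is proved. $\square$

In Ref.~\cite{Liu}, $8/(81\kappa)$ was proposed as an estimate of the largest norm at which asymmetric QDs exist. Theorem 2 shows that it is the exact leading term of the norm at which they cease to be the GS. In the wide interval $N_{\rm R}<N<N_+$, the symmetric QD lies outside the instability window, yet it is not the GS.

\section{Droplets in multi-core traps}

Let $M\ge2$ cores form the vertices of a fixed connected graph, and replace the last term of Eq.~(\ref{F}) by $\kappa\sum\|\Psi_i-\Psi_j\|^2$, summed over the edges. For regular graphs, such as rings, this is the usual nearest-neighbor hopping, up to a multiple of $N$. Existence of the GS and its reduction to nonnegative components follow as in Sec.~II. For a nonempty set $A$ of cores, let $|\partial A|$ be the number of edges leaving it. Define
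\begin{equation}
\Phi_\nu(A)=\frac{8}{81}|A|+\nu\frac{|\partial A|}{|A|},\qquad\nu_c=\frac{8}{81}\max_{0<|A|<M}\frac{|A|\,(M-|A|)}{|\partial A|}.
\end{equation}
The maximum is attained at the sparsest cut of the graph.

\begin{theorem}
Let $\kappa\to0$ and $\kappa N\to\nu\in(0,\infty)$. Then $F_{\min}\to\min_A\Phi_\nu(A)$, and every limit point of the GS fractions $(N_j/N)$ is the uniform distribution on a minimizing set $A$. For small $\kappa$, all components of every GS are exactly equal if $\nu>\nu_c$, and no GS has this property if $\nu<\nu_c$.
\end{theorem}

\textit{Proof.} Identical QDs placed in the cores of $A$, with the other cores empty, have $F\to\Phi_\nu(A)$. This gives the upper bound, and shows that $F_{\min}$ is bounded.

For a GS $(u_j)$, let $\bar u_j$ equal $2/3$ where $u_j>1/3$, and $0$ elsewhere. Since $(u_j-\bar u_j)^2\le18\,U(u_j)$, we have $\|u_j-\bar u_j\|=O(1)$. For these two-valued functions, $\|\bar u_i-\bar u_j\|^2\ge\left|\|\bar u_i\|^2-\|\bar u_j\|^2\right|$. Consequently,
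\[
\|u_i-u_j\|^2\ge|N_i-N_j|-O(\sqrt N).
\]
Let $N_j/N\to\pi_j$ along a subsequence, and put $A_\xi=\{j:\pi_j>\xi\}$, so that $\int_0^\infty|A_\xi|\,d\xi=1$. Each core of $A_0$ contributes at least $F_1(N_j)\to8/81$ to the energy. Therefore
\[
\liminf F\ge\frac8{81}|A_0|+\nu\sum_{\rm edges}|\pi_i-\pi_j|
=\int_0^{\max\pi_j}\left[\Phi_\nu(A_\xi)+\frac8{81}\left(|A_0|-|A_\xi|\right)\right]|A_\xi|\,d\xi\ge\min_A\Phi_\nu(A).
\]
The upper bound forces equality. Thus $A_\xi=A_0$ for all $\xi<\max\pi_j$, and $A_0$ is a minimizer.

For $\nu<\nu_c$, the whole graph is not a minimizer. For $\nu>\nu_c$, it is the only one, so $N_j/N\to1/M$. By connectedness,
\[
\sum_{\rm edges}\|u_i-u_j\|^2\ge\sum_{\rm edges}\left(\sqrt{N_i}-\sqrt{N_j}\right)^2\ge\frac cN\sum_j\left(N_j-\frac NM\right)^2
\]
for some $c>0$. As in Eq.~(\ref{exact}), this term dominates the exponentially small concavity of $F_1$. Hence all $N_j$ are equal, and then all $u_j$ are equal. $\square$

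For two cores, $\nu_c=8/81$, as in Theorem 2. In a ring of $M\ge3$ cores, the best proper subsets are arcs, with $\Phi_\nu=8m/81+2\nu/m$ for an arc of $m$ cores. As $\kappa N$ grows, the GS spreads from $m$ to $m+1$ cores at $\nu=4m(m+1)/81$, until it occupies $\lfloor M/2\rfloor$ of them. It then jumps to the whole ring at $\nu_c=(4/81)\lfloor M/2\rfloor\lceil M/2\rceil$.

\section{Conclusion}

The breaking and restoration of symmetry, found numerically for dual-core QDs in Ref.~\cite{Liu}, has been established for the GS at every coupling below the critical one. The GS is asymmetric on a single interval of norms. The threshold $\kappa_{\max}$, which is the maximum of the explicit function (\ref{K}), is sharp: above it, no asymmetric QD exists. At weak coupling, the symmetry returns through a first-order transition, which we have located up to an error $o(1)$ in the norm. In a network, this transition is governed by the sparsest cut, and may be preceded by a cascade of partially occupied states.

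We have not shown that $N_-$ coincides with $N_{\rm D}$, nor found the coupling at which the upper transition changes its order. The uniqueness of the asymmetric GS, and the extent of the metastable asymmetric branches, are also not addressed. A natural next problem is the dual-layer system in two dimensions, where the logarithmic nonlinearity \cite{PA} and the curvature of the droplet's edge call for a different comparison argument.

\begin{thebibliography}{99}
\bibitem{Petrov} D. S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302 (2015).
\bibitem{Schmitt} M. Schmitt, M. Wenzel, F. B\"ottcher, I. Ferrier-Barbut, and T. Pfau, Nature \textbf{539}, 259 (2016).
\bibitem{Cabrera} C. R. Cabrera \textit{et al.}, Science \textbf{359}, 301 (2018).
\bibitem{PA} D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. \textbf{117}, 100401 (2016).
\bibitem{AM} G. E. Astrakharchik and B. A. Malomed, Phys. Rev. A \textbf{98}, 013631 (2018).
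\bibitem{Wright} E. M. Wright, G. I. Stegeman, and S. Wabnitz, Phys. Rev. A \textbf{40}, 4455 (1989).
\bibitem{Albuch} L. Albuch and B. A. Malomed, Math. Comput. Simul. \textbf{74}, 312 (2007).
\bibitem{Gubeskys} L. Gubeskys and B. A. Malomed, arXiv:1305.4793.
\bibitem{Liu} B. Liu, H.-F. Zhang, R.-X. Zhong, X.-L. Zhang, X.-Z. Qin, C. Huang, Y.-Y. Li, and B. A. Malomed, Phys. Rev. A \textbf{99}, 053602 (2019); arXiv:1901.06693.
\bibitem{Zhou} Z. Zhou, B. Zhu, H. Wang, and H. Zhong, arXiv:2007.05803.
\bibitem{Zhang} X. Zhang \textit{et al.}, Phys. Rev. Lett. \textbf{123}, 133901 (2019).
\bibitem{Otajonov} S. R. Otajonov and F. Kh. Abdullaev, arXiv:2602.05001.
\bibitem{Anco} S. C. Anco, arXiv:2508.12150.
\bibitem{Kingman} J. F. C. Kingman, Quart. J. Math. \textbf{12}, 283 (1961).
\bibitem{DEL} J. Dolbeault, M. J. Esteban, and M. Loss, Invent. Math. \textbf{206}, 397 (2016).
\bibitem{vGB} Y. van Gennip and A. L. Bertozzi, arXiv:1204.5220.
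\bibitem{LL} E. H. Lieb and M. Loss, \textit{Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Chaps. 3 and 7.
\end{thebibliography}

\end{document}
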